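\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\Ph}{\mathbb{P}_{\h}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}[1]{\left\|#1\right\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ta}{t^{-\frac{|\alpha_{\h}|}{2}}}

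\begin{document}
\title[Sharp asymptotics for anisotropic Boussinesq flow]
{Sharp $L^p$ asymptotics\\ for the $3$D stratified Boussinesq equations\\ with horizontal dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small perturbations of the hydrostatic equilibrium for the $3$D Boussinesq
equations in which viscosity and heat diffusion act only horizontally.
For the class of data treated by Fujii and Li, we show that the solution is asymptotic
to a linear solution, and we determine the exact order of its $L^p$ norms for every
$1<p\le\infty$.
If the initial temperature perturbation has nonzero mass, the $L^\infty$ norms of the
temperature perturbation and of the vertical velocity are comparable to $t^{-7/4}$ and
$t^{-2}$. The previous upper bounds were $t^{-5/4}$ and $t^{-3/2}$.
The decay laws change at $p=8/5$ and $p=5/2$, where we find the exact logarithmic factors.
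\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We are concerned with the Cauchy problem for an incompressible fluid driven by buoyancy,
in which momentum and heat diffuse only in the horizontal directions.
When both diffusion coefficients equal one, the velocity $v$, the temperature $\Theta$
and the pressure $Q$ obey
\begin{equation}\label{eq:B1}
\begin{cases}
\p_t v-\Delta_\h v+(v\cdot\nabla)v+\nabla Q=\Theta e_3,\qquad \nabla\cdot v=0,\\
\p_t\Theta-\Delta_\h\Theta+v\cdot\nabla\Theta=0
\end{cases}
\end{equation}
in $(0,\infty)\times\R^3$. Here $\Delta_\h=\p_1^2+\p_2^2$, and $a_\h=(a_1,a_2)$ denotes the
horizontal part of a vector $a$.
The triple $(v,\Theta,Q)=(0,x_3,x_3^2/2)$ is a stably stratified state of rest.
In terms of $\theta=\Theta-x_3$ and $P=Q-x_3^2/2$ the problem becomes
\begin{equation}\label{eq:B2}
\begin{cases}
\p_t v-\Delta_\h v-\theta e_3+(v\cdot\nabla)v+\nabla P=0,\qquad \nabla\cdot v=0,\\
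\p_t\theta-\Delta_\h\theta+v_3+v\cdot\nabla\theta=0,\\
(v,\theta)|_{t=0}=(v_0,\theta_0).
\end{cases}
\end{equation}
We write $u=(v,\theta)$ and $u_0=(v_0,\theta_0)$.
The purpose of this paper is to find the true size of each component of $u(t)$ in
$L^p(\R^3)$ as $t\to\infty$.

We first review the earlier work.
Without temperature, \eqref{eq:B1} is the anisotropic Navier--Stokes system, whose
well-posedness theory goes back to Chemin, Desjardins, Gallagher and Grenier \cite{CDGG}.
Ji, Wu and Yang \cite{JWY} obtained $L^2$ decay rates for it.
Xu and Zhang \cite{XZ} and Fujii \cite{F} found that $v_3$ decays faster than $v_\h$.
The paper \cite{F} gives the $L^p$ rates $t^{-(1-1/p)}$ for $v_\h$ and
$t^{-\frac32(1-1/p)}$ for $v_3$, together with asymptotic profiles.

For \eqref{eq:B2}, Ji, Yan and Wu \cite{JYW} proved global stability in $H^m$, $m\ge2$,
and $L^2$ decay; see also \cite{CJTW}.
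The coupling of $v_3$ and $\theta$ generates internal gravity waves with dispersion relation
\[
\Lambda(\xi)=|\xi_\h|/|\xi|,
\]
studied in \cite{LT,W}. Fujii and Li \cite{FL} combined this dispersion with the horizontal
dissipation. Let $\Ph$ be the Helmholtz projection in the variables $x_\h$.
For data small in $H^8\cap L^1(\R^2_{x_\h};W^{4,1}(\R_{x_3}))$, $2\le p\le\infty$,
$|\alpha|\le1$ and $0<\sigma<1/4$, their main theorem gives
\begin{equation}\label{FLrates}
\begin{aligned}
\n{\p^\alpha\Ph v_\h(t)}_{L^p}&=O\big(t^{-(1-\frac1p)-\frac{|\alpha_\h|}2}\big),\\
\n{\p^\alpha(v_\h-\Ph v_\h,\theta)(t)}_{L^p}&=O\big(t^{-(1-\frac1p)-\frac{|\alpha_\h|}2-A_0(p)}\big),\\
\n{\nabla_\h^{\alpha_\h}v_3(t)}_{L^p}&=O\big(t^{-(1-\frac1p)-\frac{|\alpha_\h|}2-\frac14-A_\sigma(p)}\big),
\end{aligned}
\end{equation}
where $A_\sigma(p)=\min\{(\frac34-\sigma)(1-\frac2p),\frac14\}$.
For the linearized system they prove these bounds without the cap $\frac14$ in $A_\sigma(p)$,
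and they trace the cap to the nonlinear term $\p_3(v_3u)$.
To our knowledge, \eqref{FLrates} is the best available $L^p$ result for \eqref{eq:B2}.
More recent papers treat the half space \cite{YZ}, the plane \cite{WYZ}, and other forms
of thermal diffusion \cite{DW,YZZ}.
For the rotating Navier--Stokes equations with full viscosity, Fujii, Li and Xu \cite{FLX}
obtained sharp $L^p$ rates, with lower bounds for a specific datum.

We prove, under the same hypothesis as in \cite{FL}, that the nonlinearity causes no loss
of decay at all. We also improve the linear rate of $v_3$ for every $p>2$, extend all
estimates to $1<p<2$, and show that the resulting rates are attained.
For example, every small solution with $\int\theta_0\,dx\ne0$ satisfies
\[
\n{\theta(t)}_{L^\infty}\sim\n{(v_\h-\Ph v_\h)(t)}_{L^\infty}\sim t^{-\frac74},
\qquad \n{v_3(t)}_{L^\infty}\sim t^{-2}\qquad(t\to\infty).
\]

Our starting point is the anisotropic frequency decomposition of \cite{FL} and the
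$L^\infty$ dispersive bound proved there on each block. We add two ingredients.
The first is a pointwise bound on the kernel of each block. It gives decay in
$L^\infty_{x_\h}L^2_{x_3}$ that is integrable in time up to a logarithm, so dispersion can
be used on the part $t/2<\tau<t$ of the Duhamel integral, where the cap in
\eqref{FLrates} arises. This step needs the decay of several horizontal derivatives of the
nonlinearity. The second ingredient supplies it: an energy estimate in which each
horizontal derivative carries the weight $(1+t)^{1/2}$.
The extra decay of $v_3$ in $L^2$, and the resulting integrability of $v_3u$ in time, are
known mechanisms \cite{F,FL,XZ}. Norms of the type $L^1_{x_\h}H^s_{x_3}$ are applied to
this product in \cite{YZZ} as well.

Section \ref{sec:main} states the linear and the nonlinear theorem.
Section \ref{sec:pre} collects the tools from Fourier analysis.
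The linear theorem is proved in Section \ref{sec:lin} and the nonlinear theorem in
Section \ref{sec:non}.

\section{Main results}\label{sec:main}

We write $A\lesssim B$ for $A\le CB$, where $C$ depends at most on $p$ unless stated
otherwise, and $A\sim B$ when $A\lesssim B\lesssim A$.
We put $\jb a=(1+|a|^2)^{1/2}$, denote the conjugate exponent of $p$ by $p'$, and set
$L^p_\h L^q_\vv=L^p(\R^2_{x_\h};L^q(\R_{x_3}))$. The data are measured in
\[
\n f_{\cL^l}=\sum_{n=0}^l\n{\p_3^nf}_{L^1(\R^3)},\qquad
\n f_X=\n f_{H^8(\R^3)}+\n f_{\cL^4}.
\]
Thus $X$ is the space $X^{8,4}$ of \cite{FL}. We split $u=(v_\h,v_3,\theta)$ into
\[
\Pi_1u=\Ph v_\h,\qquad \Pi_2u=(v_\h-\Ph v_\h,\theta),\qquad \Pi_3u=v_3 .
\]
For $1<p\le\infty$ and $t\ge1$ the corresponding rates are $R_1(t)=t^{-(1-\frac1p)}$ and
\begin{align*}
R_2(t)&=\begin{cases}
t^{-3+\frac9{2p}} & (1<p<\frac85),\\
t^{-\frac3{16}}(\log(1+t))^{\frac58} & (p=\frac85),\\
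t^{-\frac74+\frac5{2p}} & (\frac85<p\le\infty),
\end{cases}\\
R_3(t)&=\begin{cases}
t^{-3+\frac9{2p}} & (1<p<\frac52),\\
t^{-\frac65}(\log(1+t))^{\frac25} & (p=\frac52),\\
t^{-2+\frac2p} & (\frac52<p\le\infty).
\end{cases}
\end{align*}

\subsection{Linear stability}
Given $F:\R^3\to\R^4$, let $S(t)F=(v,\theta)(t)$ be the solution of
\begin{equation}\label{eq:lin}
\p_tv-\Delta_\h v-\theta e_3+\nabla P=0,\qquad
\p_t\theta-\Delta_\h\theta+v_3=0,\qquad \nabla\cdot v=0
\end{equation}
whose initial velocity is the Leray projection of $(F_1,F_2,F_3)$ and whose initial
temperature is $F_4$. The symbol of $S(t)$ is given in \eqref{S}.

\begin{thm}\label{thm:lin}
Let $1<p\le\infty$, $|\alpha|\le1$ and $F\in\cL^4$, and put $(v,\theta)(t)=S(t)F$.
\begin{enumerate}
\item For $i=1,2,3$ and $t\ge1$,
\[
\n{\p^\alpha\Pi_iS(t)F}_{L^p}\le C_p\,\ta R_i(t)\n F_{\cL^4}.
\]
\item Suppose that $\int_{\R^3}F\,dx=(0,0,0,M)$ with $M\neq0$.
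Then there is $c>0$ such that, for all large $t$,
\begin{align}
\min\big\{\n{\p^\alpha(v_\h-\Ph v_\h)(t)}_{L^p},\n{\p^\alpha\theta(t)}_{L^p}\big\}
&\ge c\,\ta R_2(t),\label{low2}\\
\n{\p^\alpha v_3(t)}_{L^p}&\ge c\,\ta R_3(t).\label{low3}
\end{align}
Here we assume $\alpha_3=0$ or $p>8/5$ in \eqref{low2}, and $\alpha_3=0$ in \eqref{low3}.
\item Suppose that $\int_{\R^2}F_\h(x_\h,\cdot)\,dx_\h\not\equiv0$.
Then there is $c>0$ such that, for all large $t$,
\begin{equation}\label{low1}
\n{\p^\alpha\Ph v_\h(t)}_{L^p}\ge c\,\ta R_1(t).
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
The three powers in $R_2$ and $R_3$ come from three frequency regions, all with
$|\xi_\h|\sim t^{-1/2}$. The region $|\xi_3|\sim1$ produces $t^{-\frac74+\frac5{2p}}$,
the region $|\xi_3|\sim t^{-1/2}$ produces $t^{-3+\frac9{2p}}$, and the region
$|\xi_3|\sim t^{-1}$ produces $t^{-2+\frac2p}$.
At $p=8/5$ and $p=5/2$, about $\log t$ dyadic values of $|\xi_3|$ contribute equally.
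\end{rem}

\subsection{Nonlinear stability}
The solutions we study are provided by the following result, in the form quoted in
\cite[Lemma 2.3]{FL}.

\begin{lemm}[{\cite[Proposition 1.2]{JYW}}]\label{lem:GWP}
If $u_0\in H^8(\R^3)$, $\nabla\cdot v_0=0$, and $\n{u_0}_{H^8}$ is below an absolute
constant, then \eqref{eq:B2} has a unique solution $u\in C([0,\infty);H^8)$, and
\[
\sup_{t\ge0}\n{u(t)}_{H^8}^2+\int_0^\infty\n{\nabla_\h u(t)}_{H^8}^2\,dt\le C\n{u_0}_{H^8}^2 .
\]
\end{lemm}

Our main theorem is the following.

\begin{thm}\label{thm:main}
There are absolute constants $\ep_0,C>0$ with the following property.
Let $u_0\in X$ satisfy $\nabla\cdot v_0=0$ and $\ep:=\n{u_0}_X\le\ep_0$, and let $u$ be
the solution in Lemma \ref{lem:GWP}. Then the integral in
\begin{equation}\label{uinf}
u_\infty:=u_0-\int_0^\infty\p_3(v_3u)(\tau)\,d\tau
\end{equation}
converges in $\cL^4$, and $\n{u_\infty-u_0}_{\cL^4}\le C\ep^2$.
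For $1<p\le\infty$, $|\alpha|\le1$, $i=1,2,3$ and $t\ge2$,
\begin{align}
\n{\p^\alpha\Pi_iu(t)}_{L^p}&\le C_p\,\ep\,\ta R_i(t),\label{upper}\\
\n{\p^\alpha\Pi_i\big(u(t)-S(t)u_\infty\big)}_{L^p}
&\le C_p\,\ep^2\,t^{-\frac1{100}}\,\ta R_i(t).\label{scat}
\end{align}
If $\int_{\R^3}\theta_0\,dx\ne0$, then $u$ satisfies the lower bounds \eqref{low2} and
\eqref{low3}, under the same restrictions on $\alpha$ and $p$.
If $\n{\int_{\R^2}v_{0,\h}\,dx_\h}_{L^1(\R)}>C\ep^2$, then $u$ satisfies \eqref{low1}.
\end{thm}

\begin{rem}
We add some comments on Theorem \ref{thm:main}.
\begin{enumerate}
\item Estimate \eqref{upper} is strictly better than \eqref{FLrates} for
$(v_\h-\Ph v_\h,\theta)$ when $p>3$, and for $v_3$ when $p>2$.
For $v_3$ and $p>2$ it is also better than the linear estimate of \cite{FL}.
For $p\ge2$ the times $t\le2$ are covered by Lemma \ref{lem:GWP} and Sobolev embedding.
\item If $\int\theta_0\,dx\ne0$ and $1<p<3/2$, the $L^p$ norms of $\theta$ and $v_3$ tend
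to infinity. Growth caused by a nonzero mass of the temperature was found by Brandolese
and Schonbek \cite{BS} for the fully dissipative system without stratification.
\item The exponent $p=1$ cannot be included. With $M=\int\theta_0\,dx$, formulas
\eqref{S} and \eqref{Duh} give $\hat\theta(t,r\xi)\to M\cos(t\Lambda(\xi))$ as $r\downarrow0$.
If $M\neq0$ and $t>0$, the limit depends on the direction of $\xi$, so $\theta(t)\notin L^1$.
\item A correction like \eqref{uinf} appears in the profile found in \cite{F} for the
anisotropic Navier--Stokes equations.
We have not tried to optimize the exponent $1/100$ or the regularity of the data,
and we do not treat large data.
\end{enumerate}
\end{rem}

\section{Anisotropic Fourier analysis}\label{sec:pre}

Fix $\phi\in C_c^\infty((0,\infty))$, supported in $[1/2,2]$, with
$\sum_{j\in\Z}\phi(2^{-j}r)=1$ for $r>0$.
Let $\Delta^\h_j$ and $\Delta_{jk}$ be the Fourier multipliers with symbols
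$\phi(2^{-j}|\xi_\h|)$ and $\phi(2^{-j}|\xi_\h|)\phi(2^{-k}|\xi_3|)$.
Every $f$ to which we apply them satisfies $\jb\xi^{-n}\hat f\in L^1$ for some $n$, so that
$f=\sum_{j,k}\Delta_{jk}f$ in $\mathcal S'$. On the block $(j,k)$ we use the variable
\[
\eta=(2^{-j}\xi_\h,2^{-k}\xi_3)\in\cA:=\{1/4\le|\eta_\h|\le4,\ 1/4\le|\eta_3|\le4\},
\]
and we put $\ell_k=\jb{2^k}$.
For a parameter $\rho\ge1$, integers $m,l\ge0$ and $r\in\{1,2\}$, define
\[
\n f_{m,l}=\big\|\jb{\rho\xi_\h}^m\jb{\xi_3}^l\hat f\big\|_{L^2},\qquad
[f]_{m,l;r}=\sum_{|\beta|\le m}\sum_{n\le l}\rho^{|\beta|}
\big\|\nabla_\h^\beta\p_3^nf\big\|_{L^1_\h L^r_\vv}.
\]
In particular $[f]_{0,l;1}=\n f_{\cL^l}$.
Bernstein's inequalities \cite[Lemma 2.1]{BCD}, applied in $x_\h$ and in $x_3$, give
\begin{equation}\label{Bern}
\n{\Delta_{jk}\p^\alpha f}_{L^1_\h L^r_\vv}
\lesssim2^{|\alpha_\h|j+\alpha_3k}\jb{\rho2^j}^{-m}\ell_k^{-l}\,[f]_{m,l;r}.
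\end{equation}
The constants in \eqref{Bern} and in the next lemma do not depend on $\rho$.

\begin{lemm}\label{lem:prod}
We have $\n f_{L^\infty}\lesssim\rho^{-1}\n f_{2,1}$ and
\begin{align}
\n{fg}_{m,l}&\lesssim\rho^{-1}\n f_{m,l}\n g_{m,l}&&(m\ge2,\ l\ge1),\label{P0}\\
[fg]_{m,l;1}&\lesssim\n f_{m,l}\n g_{m,l}&&(m,l\ge0),\label{P1}\\
[fg]_{m,l;2}&\lesssim\n f_{m,l}^{\frac12}\n{\p_3f}_{m,l-1}^{\frac12}\n g_{m,l}
&&(m\ge0,\ l\ge1).\label{P2}
\end{align}
\end{lemm}
\begin{proof}
A dilation in $x_\h$ reduces the first two estimates to $\rho=1$.
For $m\ge2$ and $l\ge1$, the weight $w=\jb{\xi_\h}^m\jb{\xi_3}^l$ satisfies $w^{-1}\in L^2$
and $w^{-2}*w^{-2}\lesssim w^{-2}$. Both estimates then follow from the Cauchy--Schwarz
inequality. The Leibniz rule and the Cauchy--Schwarz inequality give \eqref{P1}.
In one dimension,
\[
\n{fg}_{H^l}\lesssim\big(\n f_{L^\infty}+\n{f'}_{H^{l-1}}\big)\n g_{H^l}
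\lesssim\n f_{H^l}^{\frac12}\n{f'}_{H^{l-1}}^{\frac12}\n g_{H^l}.
\]
Apply this, for fixed $x_\h$, to each term in the expansion of $\nabla_\h^\beta(fg)$.
H\"older's inequality in $x_\h$ with exponents $4,4,2$ gives \eqref{P2}.
\end{proof}

Next we record the stationary phase estimate together with its spatial localization.

\begin{lemm}\label{lem:sp}
Let $\Phi_\kappa(\eta)$ be real and smooth in $(\kappa,\eta)$ near $[0,1]\times\cA$, with
$\det\nabla_\eta^2\Phi_\kappa\ne0$ on $[0,1]\times\cA$. There are $C$ and $n_0$ such that
\[
\Big|\int e^{i(y\cdot\eta+\nu\Phi_\kappa(\eta))}\psi(\eta)\,d\eta\Big|
\le C\n\psi_{C^{n_0}}\jb\nu^{-\frac32}\Big\langle\frac y{\jb\nu}\Big\rangle^{-4}
\]
for all $\kappa\in[0,1]$, $\nu\in\R$, $y\in\R^3$ and smooth $\psi$ supported in $\cA$.
\end{lemm}
\begin{proof}
Let $C_0$ be large. If $|y|\ge C_0\jb\nu$, the gradient of the phase is comparable to $|y|$,
and six integrations by parts give the bound $C\n\psi_{C^6}|y|^{-6}$, which suffices.
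Let $|y|\le C_0\jb\nu$. The case $|\nu|\le1$ is trivial.
For $|\nu|\ge1$ the phase is $\nu(\Phi_\kappa+z\cdot\eta)$, where $(\kappa,z)$ ranges over a
compact set. Its Hessian is nondegenerate. The stationary phase theorem with parameters
\cite[Theorems 7.7.1 and 7.7.6]{H} and a finite partition of unity give the bound
$C\n\psi_{C^{n_0}}|\nu|^{-3/2}$.
\end{proof}

The last lemma is an elementary case of real interpolation. It is the source of the exact
powers of the logarithm.

\begin{lemm}\label{lem:lp}
Let $1<p<\infty$, and let $a_n=a\vartheta^n$ with $a,\vartheta>0$ and $\vartheta\ne1$.
If finitely many functions $g_n$ satisfy $\n{g_n}_{L^\infty}\le a_n$ and
$\n{g_n}_{L^1}\le b_n$, then
\[
\Big\|\sum_ng_n\Big\|_{L^p}^p\le C(p,\vartheta)\sum_na_n^{p-1}b_n .
\]
\end{lemm}
\begin{proof}
Reversing the order if necessary, we assume $\vartheta<1$.
Then $T_n:=\sum_{m\ge n}|g_m|\le Ca_n$, and
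$T_n^p-T_{n+1}^p\le p|g_n|T_n^{p-1}\le Ca_n^{p-1}|g_n|$. Sum over $n$ and integrate.
\end{proof}

\section{Linear stability: Proof of Theorem \ref{thm:lin}}\label{sec:lin}

From now on $\delta=1-2/p\in(-1,1]$, so that $1/p'=(1+\delta)/2$.
The three powers in $R_2$ and $R_3$ are then
\[
t^{-\frac74+\frac5{2p}}=t^{-\frac12-\frac54\delta},\qquad
t^{-3+\frac9{2p}}=t^{-\frac34-\frac94\delta},\qquad
t^{-2+\frac2p}=t^{-1-\delta}.
\]
The exponents $p=8/5$ and $p=5/2$ correspond to $\delta=-1/4$ and $\delta=1/5$.
For $t\ge1$ we have $R_3\lesssim R_2$, and $R_1\lesssim R_2$ if $p\le2$.

\subsection{The solution formula}
For $\xi_\h\ne0$, the vectors
\[
\ba=\frac{(-\xi_2,\xi_1,0,0)}{|\xi_\h|},\qquad
\bb=\Big(-\frac{\xi_3\xi_\h}{|\xi||\xi_\h|},\ \Lambda,\ 0\Big),\qquad e_4=(0,0,0,1)
\]
form an orthonormal basis of $\{z:\xi\cdot(z_1,z_2,z_3)=0\}$. In this basis
\eqref{eq:lin} reads
\[
(\p_t+|\xi_\h|^2)\,(\ba\cdot\hat u,\ \bb\cdot\hat u,\ \hat\theta)
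=(0,\ \Lambda\hat\theta,\ -\Lambda\,\bb\cdot\hat u).
\]
Hence, with $J=\bb e_4^T-e_4\bb^T$, the symbol of $S(t)$ is
\begin{equation}\label{S}
\hat S(t,\xi)=e^{-t|\xi_\h|^2}
\big\{\ba\ba^T+\cos(t\Lambda)(\bb\bb^T+e_4e_4^T)+\sin(t\Lambda)J\big\};
\end{equation}
compare \cite{FL,LT}. The operator $\Pi_1$ sees only the term $\ba\ba^T$, and
$\Pi_2,\Pi_3$ see only the other two. For $z\in\mathbb C^4$ we have
\begin{equation}\label{Sbd}
|\hat S(t)z|\le e^{-t|\xi_\h|^2}|z|,\qquad
|\Pi_3\hat S(t)z|\le\Lambda e^{-t|\xi_\h|^2}|z|,
\end{equation}
and
\begin{equation}\label{Sder}
\p_t\hat S(t)=\hat S(t)\big(-|\xi_\h|^2+\Lambda J\big).
\end{equation}

\subsection{Estimates of the semigroup}
Define
\[
\mu_{jk}=\begin{cases}2^{j-k}&(k\ge j),\\4^{k-j}&(k\le j),\end{cases}\qquad
G_{jk}(t;p)=2^{\frac{2j+k}{p'}}\jb{\mu_{jk}t}^{-\frac32+\frac3p}\quad(1\le p\le\infty).
\]
We shall use the identities
\begin{equation}\label{Gid}
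G_{jk}(t;p)^p=G_{jk}(t;\infty)^{p-1}G_{jk}(t;1),\qquad
G_{jk}(t;p)\,G_{jk}(t;p')=2^{2j+k}.
\end{equation}
The case $p=q=\infty$ of the next lemma is the dispersive estimate of \cite[Section 4]{FL}.

\begin{lemm}\label{lem:ker}
Let $\psi$ be smooth and supported in $\cA$, and let
$\hat K=e^{\pm it\Lambda}\psi(2^{-j}\xi_\h,2^{-k}\xi_3)$.
Then, for $t\ge0$ and $1\le p,q\le\infty$,
\[
\n K_{L^p_\h L^q_\vv}\lesssim\n\psi_{C^{n_0}}\,2^{\frac{2j}{p'}+\frac k{q'}}
\jb{\mu_{jk}t}^{-\frac32+\frac2p+\frac1q}.
\]
In particular, $\n K_{L^p}\lesssim\n\psi_{C^{n_0}}G_{jk}(t;p)$.
\end{lemm}
\begin{proof}
Put $\kappa=4^{-|j-k|}$. In the variable $\eta$ we have $\Lambda=\mu_{jk}\Phi^+_\kappa$ for
$k\ge j$ and $\Lambda=1-\mu_{jk}\Phi_\kappa^-$ for $k<j$, where
\begin{gather*}
\Phi_\kappa^+=\frac{|\eta_\h|}{r_+},\qquad
\Phi_\kappa^-=\frac{\eta_3^2}{r_-(r_-+|\eta_\h|)},\\
r_+=(\kappa|\eta_\h|^2+\eta_3^2)^{\frac12},\qquad r_-=(|\eta_\h|^2+\kappa\eta_3^2)^{\frac12}.
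\end{gather*}
These phases are smooth near $[0,1]\times\cA$.
A direct computation gives $\det\nabla^2\Lambda=-\xi_3^4|\xi_\h|^{-1}|\xi|^{-9}$.
By scaling for $\kappa>0$, and by continuity for $\kappa=0$,
\[
\det\nabla_\eta^2\Phi_\kappa^\pm=\mp\,\eta_3^4|\eta_\h|^{-1}r_\pm^{-9}\neq0 .
\]
Lemma \ref{lem:sp} with $|\nu|=\mu_{jk}t$ yields
\[
|K(x)|\lesssim\n\psi_{C^{n_0}}2^{2j+k}\jb{\mu_{jk}t}^{-\frac32}
\Big\langle\frac{(2^jx_\h,2^kx_3)}{\jb{\mu_{jk}t}}\Big\rangle^{-4}.
\]
Since $\jb y^{-4}\le\jb{y_\h}^{-5/2}\jb{y_3}^{-3/2}$, integration gives the claim.
\end{proof}

Set $\omega^{(2)}_{jk}=1$ and $\omega_{jk}^{(3)}=\min\{1,2^{j-k}\}$.

\begin{lemm}\label{lem:block}
There is $c>0$ such that, for $s\ge0$, $1\le p\le\infty$ and $i=2,3$,
\begin{align}
\n{\Delta_{jk}\Pi_1S(s)F}_{L^p}&\lesssim e^{-c4^js}\,2^{\frac{2j+k}{p'}}\n{\Delta_{jk}F}_{L^1},\label{b1}\\
\n{\Delta_{jk}\Pi_iS(s)F}_{L^p}&\lesssim e^{-c4^js}\,\omega^{(i)}_{jk}G_{jk}(s;p)\n{\Delta_{jk}F}_{L^1},\label{b2}\\
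\n{\Delta_{jk}\Pi_1S(s)F}_{L^\infty}&\lesssim2^{2j+\frac k2}\n{\Delta_{jk}F}_{L^1_\h L^2_\vv},\label{b3}\\
\n{\Delta_{jk}\Pi_iS(s)F}_{L^\infty}&\lesssim\omega^{(i)}_{jk}2^{2j+\frac k2}\jb{\mu_{jk}s}^{-1}
\n{\Delta_{jk}F}_{L^1_\h L^2_\vv}.\label{b4}
\end{align}
Moreover,
$\n{\Delta_{jk}(\Lambda J)(D)F}_{L^1}\lesssim\omega_{jk}^{(3)}\n{\Delta_{jk}F}_{L^1}$.
\end{lemm}
\begin{proof}
As functions of $\eta\in\cA$, the symbols $\xi_\h/|\xi_\h|$, $\xi_3/|\xi|$ and
$\Lambda/\omega^{(3)}_{jk}$ have derivatives of every order bounded uniformly in $j,k$.
The $C^{n_0}(\cA)$ norm of $e^{-s4^j|\eta_\h|^2}$ is at most $Ce^{-c4^js}$.
The third row of \eqref{S} carries the factor $\Lambda$.
Insert a cutoff supported in $\cA$ that equals one on the block.
Each operator in the lemma then acts on $\Delta_{jk}F$ by convolution with kernels of the
type in Lemma \ref{lem:ker}, where we take $t=0$ for $\Pi_1$ and for $\Lambda J$.
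Young's inequality completes the proof. For \eqref{b3} and \eqref{b4} we use it in the form
$\n{K*f}_{L^\infty}\le\n K_{L^\infty_\h L^2_\vv}\n f_{L^1_\h L^2_\vv}$.
\end{proof}

We now sum over the vertical frequencies. Put $\lambda_j=t^{1/2}2^j$ and
$\gamma=\min\{2/p',1/2\}$.

\begin{lemm}\label{lem:sum}
Let $1<p\le\infty$, $t\ge1$ and $i=1,2,3$. Then
\begin{equation}\label{sum1}
\n{\Delta_j^\h\Pi_iS(t)F}_{L^p}\lesssim R_i(t)(\lambda_j^\gamma+\lambda_j^3)e^{-c\lambda_j^2}
\sup_k\ell_k^3\n{\Delta_{jk}F}_{L^1}.
\end{equation}
If $p\le2$ and $0\le s\le t$, then
\begin{equation}\label{sum2}
\n{\Delta_j^\h\Pi_iS(s)F}_{L^p}\lesssim\log(1+t)R_i(t)(\lambda_j^\gamma+\lambda_j^{\frac32})
\sup_k\ell_k\n{\Delta_{jk}F}_{L^1}.
\end{equation}
\end{lemm}
\begin{proof}
Fix $j$ and write $\lambda=\lambda_j$ and $G_k=G_{jk}(t;p)$.
Let $\sigma=3$ for \eqref{sum1} and $\sigma=1$ for \eqref{sum2}.
In both cases $\sigma>\max\{1/p',\frac12+2\delta\}$.
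For $i=1$ the claims follow from \eqref{b1} and
\begin{equation}\label{heat}
\sum_k2^{\frac{2j+k}{p'}}\ell_k^{-\sigma}\lesssim\lambda^{\frac2{p'}}R_1(t).
\end{equation}
Let $i=2,3$. If $p\le2$ and $s\le t$, then $G_{jk}(s;p)\le G_k$.
By \eqref{b2}, it therefore suffices to bound
$\sum_k\omega_{jk}^{(i)}G_k\ell_k^{-\sigma}$, except for two groups of blocks that we treat
with Lemma \ref{lem:lp}.

\smallskip\noindent\emph{Step 1. The range $k\le j$.}
With $k=j-n$,
\begin{equation}\label{Glow}
G_k\sim\begin{cases}
\lambda^{\frac3{p'}}t^{-\frac34-\frac94\delta}\,2^{\frac{5\delta-1}2n}&(4^n\le t),\\
\lambda^{\frac3{p'}}t^{-\frac34(1+\delta)}\,2^{-\frac{1+\delta}2n}&(4^n>t).
\end{cases}
\end{equation}
The terms with $4^n>t$ sum to $O(\lambda^{3/p'}t^{-1-\delta})$.
Those with $4^n\le t$ sum to $O(\lambda^{3/p'}t^{-\frac34-\frac94\delta})$ if $\delta<1/5$,
and to $O(\lambda^{3/p'}t^{-1-\delta})$ if $\delta>1/5$.

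The case $\delta=1/5$ occurs only in \eqref{sum1}.
There are then $O(\log(1+t))$ terms with $4^n\le t$, each comparable to
$\lambda^{3/p'}t^{-6/5}$, and in this range $G_{jk}(t;\infty)\sim2^{5j-2k}t^{-3/2}$ is
geometric in $k$. We apply Lemma \ref{lem:lp} to the blocks $\Delta_{jk}\Pi_iS(t)F$,
using \eqref{b2} in $L^1$ and in $L^\infty$. By \eqref{Gid}, the sum of these $G_k$ may be
replaced by
\[
\Big(\sum G_k^p\Big)^{\frac1p}\lesssim\lambda^{\frac3{p'}}t^{-\frac65}(\log(1+t))^{\frac25}.
\]
For every $p$, the range $k\le j$ thus contributes $O(\lambda^{3/p'}R_3(t))$.
This suffices for $i=2$ as well, since $R_3\lesssim R_2$.

\smallskip\noindent\emph{Step 2. The range $k>j$.}
Set $H_k=2^{(2j+k)/p'}(2^{j-k}t)^{-3\delta/2}$, that is,
\begin{equation}\label{H}
H_k=\lambda^{1-\frac\delta2}t^{-\frac12-\frac54\delta}\,2^{(\frac12+2\delta)k}
=\lambda^{\frac3{p'}}t^{-\frac34-\frac94\delta}\,2^{(\frac12+2\delta)(k-j)}.
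\end{equation}
We have $G_k\le H_k$ for $\delta\ge0$, and $G_k\lesssim H_k+2^{(2j+k)/p'}$ for $\delta<0$.
For $\delta<0$ and $i=2$, the additional term is handled by \eqref{heat} and
$R_1\lesssim R_2$. For $\delta<0$ and $i=3$, it contributes
\[
\sum_{k>j}2^{j-k}2^{\frac{2j+k}{p'}}\lesssim\lambda^{\frac3{p'}}t^{-\frac34(1+\delta)}
\le\lambda^{\frac3{p'}}R_3(t).
\]

Let $i=2$. If $\delta>-1/4$, the first expression in \eqref{H} gives
$\sum_kH_k\ell_k^{-\sigma}\lesssim\lambda^{1-\delta/2}R_2(t)$.
If $\delta<-1/4$, the second gives $\sum_{k>j}H_k\lesssim\lambda^{3/p'}R_2(t)$.
If $\delta=-1/4$, the terms with $2^{k-j}>t$ satisfy $G_k\sim2^{(2j+k)/p'}$ and are covered
by \eqref{heat}. There are $O(\log(1+t))$ other terms, each comparable to
$\lambda^{9/8}t^{-3/16}$. For \eqref{sum2} we add them up. For \eqref{sum1} we note that
$G_{jk}(t;\infty)\sim2^{(j+5k)/2}t^{-3/2}$ in this range, and Lemma \ref{lem:lp} gives the
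bound $\lambda^{9/8}t^{-3/16}(\log(1+t))^{5/8}$ as in Step 1.

Let $i=3$. If $\delta\le1/5$, the second expression in \eqref{H} gives
$\sum_{k>j}2^{j-k}H_k\lesssim\lambda^{3/p'}R_3(t)$. If $\delta>1/5$, then $\sigma=3$ and
\[
\sum_{k>j}2^{j-k}H_k\ell_k^{-3}\le\sum_{k>j}2^{(1-\frac\delta2)(j-k)}H_k\ell_k^{-3}
\le\lambda^{2-\delta}t^{-1-\delta}\sum_k2^{\frac{5\delta-1}2k}\ell_k^{-3}
\lesssim\lambda^{2-\delta}R_3(t).
\]

All the powers of $\lambda$ that occurred lie in $[\gamma,3]$, and they lie in
$[\gamma,3/2]$ when $p\le2$. This proves both estimates.
\end{proof}

Summing \eqref{sum1} over $j$, we obtain the estimate in the form used later.

\begin{cor}\label{cor:lin}
Let $1<p\le\infty$ and $0\le a\le3$.
If $\n{\Delta_{jk}F}_{L^1}\le B\,2^{aj}\ell_k^{-3}$ for all $j,k$, then
$\n{\Pi_iS(t)F}_{L^p}\lesssim B\,t^{-a/2}R_i(t)$ for $t\ge1$ and $i=1,2,3$.
\end{cor}

\subsection{Proof of Theorem \ref{thm:lin}}
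\begin{proof}[Proof of (1)]
By \eqref{Bern}, Corollary \ref{cor:lin} applies to $\p^\alpha F$ with $a=|\alpha_\h|$ and
$B=C\n F_{\cL^4}$.
\end{proof}

\begin{proof}[Proof of (2)]
We test the solution against wave packets. Constants may now depend on $F$.
Let $f$ be $\theta$, the first component of $v_\h-\Ph v_\h$, or $v_3$, and let $\chi$ be
$1$, $\bb_1$, or $\Lambda$, respectively. By \eqref{S},
\[
\hat f(t,\xi)=Me^{-t|\xi_\h|^2}\chi(\xi)\big\{c_+e^{it\Lambda}+c_-e^{-it\Lambda}+E(t,\xi)\big\},
\]
where $c_\pm$ are constants with $|c_\pm|=1/2$, and $|E|\le|\hat F(\xi)-\hat F(0)|/|M|$.

Let $L\ge1$ be a large number, fixed below, and let $t$ be large in terms of $L$.
Choose $j$ with $1\le\lambda_j<2$. We call $k$ \emph{admissible} if
\[
\mu_{jk}t\ge L,\qquad2^k\le L^{-1},\qquad
\begin{cases}k\ge j&\text{in the first two cases},\\ k\le j&\text{if }f=v_3.\end{cases}
\]
Take $0\le\psi\in C_c^\infty((1,2)^3)$ with integral one, and put
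$\psi_k(\xi)=\psi(2^{-j}\xi_\h,2^{-k}\xi_3)$. Let
\[
m(\xi)=(i\xi)^\alpha e^{-t|\xi_\h|^2}\chi(\xi),\qquad m_k=2^{|\alpha_\h|j+\alpha_3k}.
\]
For admissible $k$ we have $|m|\sim m_k$ on the support of $\psi_k$, and there $m_k/m$ has
uniformly bounded derivatives in $\eta$. Define $g_k$ by
\[
\overline{\hat g_k}=(c_+M)^{-1}e^{-it\Lambda}\psi_k\,m_k/m .
\]
Lemma \ref{lem:ker} gives $\n{g_k}_{L^q}\lesssim G_{jk}(t;q)$ for $1\le q\le\infty$, and
Plancherel's theorem gives
\[
(2\pi)^3\int\p^\alpha f\,\overline{g_k}\,dx
=m_k\int\psi_k\Big(1+\frac{c_-}{c_+}e^{-2it\Lambda}+\frac E{c_+}\Big)d\xi .
\]
Here $\int\psi_k\,d\xi=2^{2j+k}$. By Lemma \ref{lem:ker} with $p=q=\infty$,
$|\int\psi_ke^{-2it\Lambda}d\xi|\le CL^{-3/2}2^{2j+k}$.
On the support of $\psi_k$ we have $|\xi|\le C/L$, so $E$ is uniformly small there when $L$
is large, by the continuity of $\hat F$. We can thus fix $L$ so that
\begin{equation}\label{pair}
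\operatorname{Re}\int\p^\alpha f\,\overline{g_k}\,dx\ge\tfrac12(2\pi)^{-3}m_k2^{2j+k}
\qquad\text{for all admissible }k.
\end{equation}
By H\"older's inequality and \eqref{Gid},
\[
\n{\p^\alpha f(t)}_{L^p}\gtrsim m_kG_{jk}(t;p).
\]
We make three choices of $k$.
\begin{itemize}
\item In the first two cases, let $k$ be the largest integer with $2^k\le L^{-1}$.
Then $G_{jk}(t;p)\sim t^{-\frac12-\frac54\delta}$ and $m_k\sim t^{-|\alpha_\h|/2}$.
This proves \eqref{low2} for $p>8/5$.
\item Let $k=j$ and $\alpha_3=0$. Then $G_{jk}(t;p)\sim t^{-\frac34-\frac94\delta}$.
This proves \eqref{low2} for $p<8/5$ and \eqref{low3} for $p<5/2$.
\item For $f=v_3$ and $\alpha_3=0$, choose $k$ with $L\le4^{k-j}t<4L$.
Then $G_{jk}(t;p)\sim t^{-1-\delta}$. This proves \eqref{low3} for $p>5/2$.
\end{itemize}

There remain, for $\alpha_3=0$, the exponent $p=8/5$ in the first two cases and $p=5/2$
for $v_3$. The set $\mathcal K$ of admissible $k$ has $\#\mathcal K\sim\log t$.
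By \eqref{H} and \eqref{Glow}, for every $k\in\mathcal K$ the number $G_{jk}(t;p)$ is
comparable to $t^{-3/16}$ or to $t^{-6/5}$, respectively. Put
\[
g=\sum_{k\in\mathcal K}\frac{g_k}{G_{jk}(t;p')}.
\]
The $k$-th summand has $L^\infty$ norm at most
$C\big(2^{2j+k}(\mu_{jk}t)^{-3}\big)^{1/p'}$. This is a geometric sequence in
$k\in\mathcal K$, with ratio $2^{4/p'}$ or $2^{-5/p'}$.
Lemma \ref{lem:lp} and \eqref{Gid} give $\n g_{L^{p'}}\lesssim(\#\mathcal K)^{1/p'}$.
Summing \eqref{pair}, we conclude that
\[
\n{\p^\alpha f(t)}_{L^p}\gtrsim(\#\mathcal K)^{-\frac1{p'}}\,\ta\sum_{k\in\mathcal K}G_{jk}(t;p)
\gtrsim\ta(\log t)^{\frac1p}\min_{k\in\mathcal K}G_{jk}(t;p).
\]
This is the required bound.
\end{proof}

\begin{proof}[Proof of (3)]
Put $w_t(y)=t^{1+|\alpha_\h|/2}(\p^\alpha\Ph v_\h)(t,t^{1/2}y_\h,y_3)$. Then
\[
\hat w_t(\eta)=(i\eta)^\alpha e^{-|\eta_\h|^2}\,\Ph(\eta_\h)\,\hat F_\h(t^{-1/2}\eta_\h,\eta_3),
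\]
where $\Ph(\eta_\h)$ is the symbol of $\Ph$.
By dominated convergence, $w_t$ has a limit in $\mathcal S'$ as $t\to\infty$.
The limit is nonzero because $\hat F_\h(0,\cdot)\not\equiv0$.
Hence $\liminf_{t\to\infty}\n{w_t}_{L^p}>0$, which is \eqref{low1}.
\end{proof}

\section{Nonlinear stability: Proof of Theorem \ref{thm:main}}\label{sec:non}

\subsection{Splitting of the nonlinearity}
Let $u$ be the solution in Lemma \ref{lem:GWP}, and let $\ep=\n{u_0}_X$. Put
\[
N=v\cdot\nabla u=N_\h+N_\vv,\qquad N_\h=\p_1(v_1u)+\p_2(v_2u),\qquad N_\vv=\p_3(v_3u).
\]
Since $S(t)$ contains the Leray projection, Duhamel's formula reads
\begin{equation}\label{Duh}
u(t)=S(t)u_0-\int_0^tS(t-\tau)N(\tau)\,d\tau .
\end{equation}
For a function evaluated at time $t$, the norms $\n\cdot_{m,l}$ and $[\,\cdot\,]_{m,l;r}$
are taken with
\[
\rho=\rho(t)=(1+t)^{\frac12}.
\]
Let $\cI=\{(5,1),(4,2),(3,3)\}$ and
\[
Y(T)=\sup_{0\le t\le T}\sum_{(m,l)\in\cI}
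\Big(\rho\n{u(t)}_{m,l}+\rho^{\frac32}\n{v_3(t)}_{m,l}\Big).
\]
The function $Y$ is finite and continuous, and $Y(2)\lesssim\ep$ by Lemma \ref{lem:GWP}.

\subsection{Weighted energy estimates}
We first show that the weighted derivatives of top order grow at most slowly.

\begin{lemm}\label{lem:energy}
There is an absolute constant $Y_0>0$ such that $Y(T)\le Y_0$ implies
\[
\n{u(t)}_{m,l}\lesssim\ep(1+t)^{\frac1{100}}\qquad(m+l\le8,\ 0\le t\le T).
\]
\end{lemm}
\begin{proof}
Let $Z=(\rho\p_1,\rho\p_2,\p_3)$ and $\tilde v=(\rho^{-1}v_\h,v_3)$, so that
$v\cdot\nabla=\tilde v\cdot Z$. Define
\[
\mathcal E(t)=\sum_{|\alpha|\le8}4^{-|\alpha_\h|}\n{Z^\alpha u(t)}_{L^2}^2 .
\]
In the $L^2$ estimate for $Z^\alpha u$, the pressure, the buoyancy coupling and the
transport of $Z^\alpha u$ give no contribution. Therefore
\[
\frac12\frac d{dt}\n{Z^\alpha u}_{L^2}^2+\n{\nabla_\h Z^\alpha u}_{L^2}^2
=\frac{|\alpha_\h|}{2\rho^2}\n{Z^\alpha u}_{L^2}^2
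-\big([Z^\alpha,\tilde v\cdot Z]u,Z^\alpha u\big)_{L^2}.
\]
As usual this is justified by mollification, since $u\in C_tH^8$ and
$\nabla_\h u\in L^2_tH^8$.
If $\alpha_\h\ne0$, write $\alpha=\beta+e_n$ with $n\in\{1,2\}$.
Since $|\alpha_\h|\le8$,
\[
4^{-|\alpha_\h|}\frac{|\alpha_\h|}{2\rho^2}\n{Z^\alpha u}_{L^2}^2
\le4^{-|\beta_\h|}\n{\p_nZ^\beta u}_{L^2}^2 .
\]
Distinct $\alpha$ give distinct pairs $(\beta,n)$, so the sum of these terms is absorbed by
the dissipation.

For $|\alpha|\le8$ we have the classical commutator estimate \cite[Lemma 3.4]{MB}
\[
\n{[\p^\alpha,w\cdot\nabla]f}_{L^2}
\lesssim\n{\nabla w}_{L^\infty}\n f_{H^8}+\n{\nabla f}_{L^\infty}\n w_{H^8}.
\]
We apply it in the variables $(x_\h/\rho,x_3)$, in which $Z$ is the gradient.
Each component of $\tilde v$ is a component of $u$ multiplied by a constant at most one.
We obtain $\n{[Z^\alpha,\tilde v\cdot Z]u}_{L^2}\lesssim\n{Zu}_{L^\infty}\mathcal E^{1/2}$.
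By Lemma \ref{lem:prod},
$\n{Zu}_{L^\infty}\lesssim\rho^{-1}\n u_{3,3}\le Y_0(1+t)^{-1}$.
Hence $\mathcal E'\le CY_0(1+t)^{-1}\mathcal E$, and
$\mathcal E(t)\lesssim\ep^2(1+t)^{CY_0}$. It remains to choose $Y_0$ with $CY_0\le1/50$.
\end{proof}

\begin{lemm}\label{lem:N}
Assume $Y(T)\le Y_0$ and put $B=Y(T)+\ep$. For $0\le t\le T$ and $(m,l)\in\cI$,
\begin{gather}
\n{v_\h\otimes u}_{\cL^5}\lesssim B^2(1+t)^{-\frac{29}{50}},\qquad
\n{v_3u}_{\cL^5}\lesssim B^2(1+t)^{-\frac{26}{25}},\label{N1}\\
\n{v\otimes u}_{m,l}+\n N_{m-1,l}\lesssim B^2(1+t)^{-\frac32},\label{N2}\\
[N]_{4,1;1}+[N]_{3,2;1}\lesssim B^2(1+t)^{-\frac54},\label{N3}\\
[N]_{4,1;2}+[N]_{3,2;2}\lesssim B^2(1+t)^{-\frac{11}8},\qquad
[N]_{2,3;2}\lesssim B^2(1+t)^{-\frac65}.\label{N4}
\end{gather}
\end{lemm}
\begin{proof}
H\"older's inequality on the Fourier side and Lemma \ref{lem:energy} give
\begin{align*}
\n u_{2,4}&\le\n u_{2,3}^{\frac23}\n u_{2,6}^{\frac13}\lesssim B(1+t)^{-\frac{33}{100}},\\
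\n u_{0,5}&\le\n u_{0,3}^{\frac35}\n u_{0,8}^{\frac25}\lesssim B(1+t)^{-\frac{29}{100}}.
\end{align*}
Consequently
\begin{equation}\label{ushift}
\n u_{m-1,l+1}\lesssim
\begin{cases}
B(1+t)^{-\frac12}&\text{if }(m,l)=(5,1)\text{ or }(4,2),\\
B(1+t)^{-\frac{33}{100}}&\text{if }(m,l)=(3,3).
\end{cases}
\end{equation}
Since $\p_3v_3=-\nabla_\h\cdot v_\h$, we also have
\begin{equation}\label{v3shift}
\begin{aligned}
\n{\p_3v_3}_{m-1,l}&\lesssim\rho^{-1}\n u_{m,l}\lesssim B(1+t)^{-1},\\
\n{v_3}_{m-1,l+1}&\lesssim\n{v_3}_{m,l}+\n{\p_3v_3}_{m-1,l}\lesssim B(1+t)^{-\frac34},\\
\n{v_3}_{0,5}&\lesssim\n{v_3}_{L^2}+\rho^{-1}\n u_{2,4}\lesssim B(1+t)^{-\frac34}.
\end{aligned}
\end{equation}
Now \eqref{N1} follows from \eqref{P1} with indices $(0,5)$.
By \eqref{P0}, $\n{v\otimes u}_{m,l}\lesssim B^2(1+t)^{-3/2}$ and
\begin{align*}
\n N_{m-1,l}&\lesssim\rho^{-2}\n u_{m,l}^2+\rho^{-1}\n{v_3}_{m-1,l+1}\n u_{m-1,l+1}\\
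&\lesssim B^2(1+t)^{-2}+B^2(1+t)^{-\frac12-\frac34-\frac{33}{100}}.
\end{align*}
This proves \eqref{N2}. Finally,
\[
[N]_{m-1,l;r}\lesssim\rho^{-1}[v_\h\otimes u]_{m,l;r}+[v_3u]_{m-1,l+1;r}.
\]
By \eqref{P1} and \eqref{P2}, the first term is $O(B^2(1+t)^{-3/2})$ for $r=1,2$.
By the same estimates and \eqref{v3shift},
\begin{align*}
[v_3u]_{m-1,l+1;1}&\lesssim B(1+t)^{-\frac34}\n u_{m-1,l+1},\\
[v_3u]_{m-1,l+1;2}&\lesssim B(1+t)^{-\frac78}\n u_{m-1,l+1}.
\end{align*}
Inserting \eqref{ushift} and noting that $\frac78+\frac{33}{100}>\frac65$, we get
\eqref{N3} and \eqref{N4}.
\end{proof}

The bootstrap can now be closed in $L^2$, without dispersion.

\begin{lemm}\label{lem:boot}
If $\ep$ is below an absolute constant, then $Y(T)\lesssim\ep$ for all $T$.
In particular, Lemma \ref{lem:N} holds for all $t\ge0$ with $B$ replaced by $\ep$.
\end{lemm}
\begin{proof}
Assume $Y(T)\le Y_0$, put $B=Y(T)+\ep$, and let $2\le t\le T$ and $(m,l)\in\cI$.
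We have $|\hat F(\xi)|\lesssim\jb{\xi_3}^{-4}\n F_{\cL^4}$, $l\le3$, and
$\int_\R\Lambda^2\,d\xi_3=\pi|\xi_\h|$.
Thus \eqref{Sbd} implies, for $t/2\le s\le t$, $|\beta|\le1$ and $\rho=\rho(t)$,
\[
\rho\big\|\nabla_\h^\beta S(s)F\big\|_{m,l}
+\rho^{\frac32}\big\|\nabla_\h^\beta\Pi_3S(s)F\big\|_{m,l}
\lesssim t^{-\frac{|\beta|}2}\n F_{\cL^4}.
\]
Hence $S(t)u_0$ contributes $O(\ep)$ to $Y(T)$.
By \eqref{N1}, the integral over $(0,t/2)$ in \eqref{Duh} contributes at most
\[
C\int_0^{\frac t2}\Big(t^{-\frac12}\n{v_\h\otimes u}_{\cL^4}+\n{v_3u}_{\cL^5}\Big)d\tau
\lesssim B^2 .
\]

For $t/2\le\tau<t$ we have $\rho(\tau)\sim\rho(t)$ and
$\jb{\rho\xi_\h}e^{-(t-\tau)|\xi_\h|^2}\lesssim t^{1/2}(t-\tau)^{-1/2}$. So \eqref{N2} gives
\[
\int_{\frac t2}^t\n{S(t-\tau)N(\tau)}_{m,l}d\tau
\lesssim\int_{\frac t2}^t\frac{t^{1/2}}{(t-\tau)^{1/2}}\n{N(\tau)}_{m-1,l}\,d\tau
\lesssim B^2t^{-\frac12}.
\]
For the third component we use \eqref{Sbd} and
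$\Lambda|\hat N|\le|\xi_\h||\widehat{v\otimes u}|$. Then \eqref{N2} gives
\[
\int_{\frac t2}^t\n{\Pi_3S(t-\tau)N(\tau)}_{m,l}d\tau
\lesssim\int_{\frac t2}^t(t-\tau)^{-\frac12}\n{(v\otimes u)(\tau)}_{m,l}\,d\tau
\lesssim B^2t^{-1}.
\]
Together with $Y(2)\lesssim\ep$, this shows that
$Y(T)\le C_1\ep+C_1(Y(T)+\ep)^2$ whenever $Y(T)\le Y_0$.
For small $\ep$, the continuity of $Y$ yields $Y(T)\le2C_1\ep<Y_0$ for all $T$.
\end{proof}

\subsection{Dispersive estimates of the Duhamel terms}
From here on $\ep$ is as in Lemma \ref{lem:boot}.
By \eqref{N1}, the integral in \eqref{uinf} converges in $\cL^4$, and
$\n{u_\infty-u_0}_{\cL^4}\lesssim\ep^2$. Formula \eqref{Duh} gives
\begin{equation}\label{dec}
u(t)-S(t)u_\infty=\cD_1(t)-\cD_2(t)-\cD_3(t)-\cD_4(t),
\end{equation}
where
\begin{align*}
\cD_1&=S(t)\int_{\frac t2}^\infty N_\vv(\tau)\,d\tau,&
\cD_2&=\int_0^{\frac t2}S(t-\tau)N_\h(\tau)\,d\tau,\\
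\cD_3&=\int_0^{\frac t2}\big(S(t-\tau)-S(t)\big)N_\vv(\tau)\,d\tau,&
\cD_4&=\int_{\frac t2}^tS(t-\tau)N(\tau)\,d\tau .
\end{align*}
In the next two lemmas $1<p\le\infty$, $|\alpha|\le1$, $i\in\{1,2,3\}$ and $t\ge2$.

\begin{lemm}\label{lem:early}
For $n=1,2,3$,
\[
\n{\p^\alpha\Pi_i\cD_n(t)}_{L^p}\lesssim\ep^2t^{-\frac1{50}}\ta R_i(t).
\]
\end{lemm}
\begin{proof}
Let $t/2\le s\le t$, so that $s\ge1$ and $R_i(s)\sim R_i(t)$.
Corollary \ref{cor:lin} and \eqref{Bern} give
\begin{align}
\n{\p^\alpha\Pi_iS(s)N_\vv}_{L^p}&\lesssim\ta R_i(t)\n{v_3u}_{\cL^5},\label{e1}\\
\n{\p^\alpha\Pi_iS(s)N_\h}_{L^p}&\lesssim t^{-\frac12}\ta R_i(t)\n{v_\h\otimes u}_{\cL^4}.\notag
\end{align}
By \eqref{N1}, the claim follows for $\cD_1$ with the factor $t^{-1/25}$, and for $\cD_2$
with the factor $t^{-\frac12+\frac{21}{50}}=t^{-2/25}$.

For $\cD_3$ we use \eqref{Sder}. Since $\omega^{(3)}_{jk}2^k\le2^j$, the last statement of
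Lemma \ref{lem:block} and \eqref{Bern} yield
\begin{align*}
\n{\Delta_{jk}\p^\alpha(\Lambda J)(D)N_\vv}_{L^1}
&\lesssim2^{(1+|\alpha_\h|)j}\ell_k^{-3}\n{v_3u}_{\cL^5},\\
\n{\Delta_{jk}\p^\alpha\Delta_\h N_\vv}_{L^1}
&\lesssim2^{(2+|\alpha_\h|)j}\ell_k^{-3}\n{v_3u}_{\cL^5}.
\end{align*}
By Corollary \ref{cor:lin}, estimate \eqref{e1} therefore holds for $\p_sS(s)$ in place of
$S(s)$, with an extra factor $t^{-1/2}$.
We integrate this bound over $s\in[t-\tau,t]$ when $\tau\le t^{1/2}$, and use \eqref{e1}
itself for larger $\tau$. This gives
\[
\n{\p^\alpha\Pi_i\cD_3(t)}_{L^p}\lesssim\ep^2\ta R_i(t)
\int_0^\infty\min\{1,\tau t^{-\frac12}\}(1+\tau)^{-\frac{26}{25}}d\tau .
\]
The last integral is $O(t^{-1/50})$.
\end{proof}

The remaining term is the one that limits the rates in \eqref{FLrates}.

\begin{lemm}\label{lem:late}
We have
\[
\n{\p^\alpha\Pi_i\cD_4(t)}_{L^p}\lesssim\ep^2t^{-\frac1{64}}(\log t)\,\ta R_i(t).
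\]
\end{lemm}
\begin{proof}
Let $f=\ep^{-2}t^{|\alpha_\h|/2}\p^\alpha N$ and $D=\int_{t/2}^tS(t-\tau)f(\tau)\,d\tau$.
We must show that $\n{\Pi_iD}_{L^p}\lesssim t^{-1/64}(\log t)R_i(t)$.
Recall that $\lambda_j=t^{1/2}2^j$. Uniformly in $\tau\in[t/2,t]$,
\begin{align}
\n{\Delta_{jk}f(\tau)}_{L^1}&\lesssim t^{-\frac54}\jb{\lambda_j}^{-3}\ell_k^{-1},\label{f1}\\
\n{\Delta_{jk}f(\tau)}_{L^1_\h L^2_\vv}&\lesssim t^{-\frac{11}8}\jb{\lambda_j}^{-3}\ell_k^{-1},\label{f2}\\
\n{\Delta_{jk}f(\tau)}_{L^1_\h L^2_\vv}
&\lesssim t^{-\frac54-\frac1{64}}\jb{\lambda_j}^{-\frac{11}8}\ell_k^{-\frac{13}8}.\label{f3}
\end{align}
Indeed, \eqref{f1} and \eqref{f2} follow from \eqref{Bern}, \eqref{N3} and \eqref{N4},
with the indices $(4,1)$ if $\alpha_3=0$ and $(3,2)$ if $\alpha_3=1$.
For \eqref{f3}, take the geometric mean of the bounds with indices $(3,2)$ and $(2,3)$,
with weights $\frac38$ and $\frac58$.
Since $\frac38\cdot\frac{11}8+\frac58\cdot\frac65=\frac54+\frac1{64}$, this gives
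\[
\n{\Delta_{jk}N(\tau)}_{L^1_\h L^2_\vv}
\lesssim\ep^2t^{-\frac54-\frac1{64}}\jb{\lambda_j}^{-\frac{19}8}\ell_k^{-\frac{21}8}.
\]
The operator $t^{|\alpha_\h|/2}\p^\alpha$ costs at most a factor $\jb{\lambda_j}\ell_k$.

\smallskip\noindent\emph{Step 1. The case $1<p\le2$.}
By \eqref{sum2} and \eqref{f1},
\begin{equation}\label{late2}
\n{\Pi_iD}_{L^p}\lesssim t\cdot t^{-\frac54}(\log t)R_i(t)
\sum_j(\lambda_j^\gamma+\lambda_j^{\frac32})\jb{\lambda_j}^{-3}
\lesssim t^{-\frac14}(\log t)R_i(t).
\end{equation}

\smallskip\noindent\emph{Step 2. The case $p=\infty$.}
By \eqref{b3} and \eqref{f2},
\[
\n{\Pi_1D}_{L^\infty}\lesssim t\cdot t^{-\frac{11}8}
\sum_{j,k}2^{2j+\frac k2}\jb{\lambda_j}^{-3}\ell_k^{-1}\lesssim t^{-\frac{11}8}.
\]
Let $i=2,3$, and consider first the blocks with $k=j-n\le j$. We have
\begin{align*}
\sum_{k\le j}\int_0^\infty e^{-c4^js}G_{jk}(s;\infty)\,ds
&\lesssim\sum_{n\ge0}2^{3j-n}\min\{4^n,4^{-j}\}\\
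&=2^{2j}\sum_{n\ge0}2^{-|n+j|}\lesssim2^{2j}.
\end{align*}
Thus \eqref{b2} and \eqref{f1} give
\[
\sum_j\sum_{k\le j}\n{\Delta_{jk}\Pi_iD}_{L^\infty}
\lesssim t^{-\frac54}\sum_j2^{2j}\jb{\lambda_j}^{-3}\lesssim t^{-\frac94}.
\]
For $k>j$ we use \eqref{b4} and
$\int_0^{t}\jb{2^{j-k}s}^{-1}ds\lesssim2^{k-j}\log t$.
For $i=3$ the factor $\omega^{(3)}_{jk}$ cancels $2^{k-j}$, and \eqref{f2} gives
\[
\sum_j\sum_{k>j}\n{\Delta_{jk}\Pi_3D}_{L^\infty}
\lesssim t^{-\frac{11}8}\log t\sum_{j,k}2^{2j+\frac k2}\jb{\lambda_j}^{-3}\ell_k^{-1}
\lesssim t^{-\frac{19}8}\log t .
\]
For $i=2$, estimate \eqref{f3} gives
\begin{align*}
\sum_j\sum_{k>j}\n{\Delta_{jk}\Pi_2D}_{L^\infty}
&\lesssim t^{-\frac54-\frac1{64}}\log t
\sum_{j,k}2^{j+\frac32k}\jb{\lambda_j}^{-\frac{11}8}\ell_k^{-\frac{13}8}\\
&\lesssim t^{-\frac74-\frac1{64}}\log t .
\end{align*}
Altogether,
\begin{equation}\label{lateinf}
\n{\Pi_1D}_{L^\infty}\lesssim t^{-\frac{11}8},\quad
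\n{\Pi_2D}_{L^\infty}\lesssim t^{-\frac74-\frac1{64}}\log t,\quad
\n{\Pi_3D}_{L^\infty}\lesssim t^{-\frac94}.
\end{equation}

\smallskip\noindent\emph{Step 3. The case $2<p<\infty$.}
We combine \eqref{late2} for $p=2$ with \eqref{lateinf}, using
$\n g_{L^p}\le\n g_{L^2}^{1-\delta}\n g_{L^\infty}^\delta$.
For $i=1,2$ the claim follows, since the exponents of $R_1$ and $R_2$ are affine in
$\delta\in[0,1]$. For $i=3$ we obtain
$\n{\Pi_3D}_{L^p}\lesssim t^{-1-\frac54\delta}\log t$, and
\[
1+\tfrac54\delta-\min\big\{\tfrac34+\tfrac94\delta,\ 1+\delta\big\}
=\max\big\{\tfrac14-\delta,\ \tfrac14\delta\big\}\ge\tfrac1{20}.
\]
Hence $\n{\Pi_3D}_{L^p}\lesssim t^{-1/20}(\log t)R_3(t)$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}
Choose $\ep_0\le1$ so that Lemmas \ref{lem:GWP} and \ref{lem:boot} apply.
The statements about $u_\infty$ were proved before \eqref{dec}.
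Estimate \eqref{scat} follows from \eqref{dec} and Lemmas \ref{lem:early} and
\ref{lem:late}. Since $\n{u_\infty}_{\cL^4}\lesssim\ep$, estimate \eqref{upper} follows from
\eqref{scat} and Theorem \ref{thm:lin}\,(1).

The function $\hat v_0$ is continuous and $\xi\cdot\hat v_0(\xi)=0$, so $\hat v_0(0)=0$.
Also $\int_{\R^3}\p_3(v_3u)\,dx=0$ at each time. Therefore
\[
\int_{\R^3}u_\infty\,dx=\Big(0,0,0,\int_{\R^3}\theta_0\,dx\Big).
\]
If $\int\theta_0\,dx\ne0$, Theorem \ref{thm:lin}\,(2) applies to $F=u_\infty$.
If $\n{\int v_{0,\h}\,dx_\h}_{L^1(\R)}>C\ep^2\ge\n{u_\infty-u_0}_{\cL^4}$, then
$\int u_{\infty,\h}\,dx_\h\not\equiv0$, and Theorem \ref{thm:lin}\,(3) applies.
By \eqref{scat}, the lower bounds for $S(t)u_\infty$ pass to $u(t)$ for large $t$.
\end{proof}

\end{document}
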